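# A short construction of the universal Lie ∞-algebroid of a Lie-Rinehart algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laurent-Gengoux and Louis proved that every free resolution of a Lie-Rinehart algebra carries a Lie ∞-algebroid structure, and that this structure is terminal up to homotopy. We give a short proof, valid for arbitrary projective resolutions. Brackets, morphisms and homotopies all come from one induction on the total degree, each step of which lifts a linear map out of a projective module. The homotopies obtained are polynomial.

## Introduction

Singular foliations and vector fields on singular varieties are Lie-Rinehart algebras whose underlying modules are usually not projective. When such a module is replaced by a resolution, its bracket survives as a Lie ∞-algebroid structure. This was established for singular foliations in [LLS], and for all Lie-Rinehart algebras in [LL] and in the thesis [L]. We reprove the two main theorems of [L].

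1. Theorem 2.1 ([L, Theorem 4.2.1]) constructs the brackets on a given resolution of a Lie-Rinehart algebra $\mathcal A$.
2. Theorem 2.2 ([L, Theorem 4.2.4]) maps any Lie ∞-algebroid terminating in $\mathcal A$ into such a resolution, uniquely up to homotopy.

The proofs in [LL, L] go by induction on the number of arguments. At each step a primitive is found in a bicomplex, and the first steps are treated separately. To join two morphisms, a differential equation is solved for each number of arguments, and the infinitely many resulting paths are glued together.

Two changes remove this machinery.

1. **We use induction on the total degree of the arguments.** The differential of the source then contributes only terms that are already known, so every step is an equation $D\sigma=\text{cycle}$ in an exact complex. No bicomplex or Richardson-Nijenhuis bracket is needed, and all steps are alike.
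2. **We correct the straight line between two morphisms, keeping its ends fixed.** Existence and uniqueness of morphisms become two cases of one statement, Proposition 3.4. Nothing has to be integrated or glued.

Several ingredients are borrowed. The induction imitates the comparison theorem for projective resolutions. Brackets on a resolution of a Lie algebra over a field were constructed in [BFLS]. Describing homotopies by polynomial forms is due to Sullivan [S], and lifting solutions of Maurer-Cartan equations with the help of a Bianchi identity is a standard technique, see [H, G]. Our first approximation to the bracket and Lemma 3.3 have counterparts in [LL, L], and are proved here.

There are also approaches through homotopical algebra. Frégier and Juárez-Ojeda [FJ] use Nuiten's semi-model structure [N] to obtain analogous results for cofibrant replacements rather than prescribed resolutions. Pištalo [P] deduces from lifting properties the uniqueness of resolutions in which the base algebra is resolved too. Polynomial homotopies appear in the work of Zeng [Z1, Theorem 5.2], for resolutions of smooth singular foliations that have finite rank in each degree: the mapping spaces between these are contractible. We know that theorem only through its statement in [Z2, Section 2]. None of these results is used below. Beyond linear algebra, we assume only the textbook formulas for symmetric coalgebras.

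Section 1 contains these formulas and the definitions. The results are stated in Section 2 and proved in Section 3.

**Convention.** The field $\mathbb K$ has characteristic zero, $\mathcal O$ is a commutative unital $\mathbb K$-algebra, and $\otimes$ means $\otimes_{\mathbb K}$. No finiteness is assumed.

## 1. Preliminaries

### 1.1 Graded symmetric coalgebras

Let $\mathcal E=\bigoplus_{i\ge1}\mathcal E_{-i}$ be a graded $\mathcal O$-module. We write $S(\mathcal E)=\bigoplus_{n\ge0}S^n_{\mathbb K}(\mathcal E)$ for its graded symmetric algebra over $\mathbb K$, and $\mathrm{pr}$ for the projection onto $\mathcal E$. The *weight* of a homogeneous element of $S(\mathcal E)$ is minus its degree. The parts of weight $0$ and $1$ are $\mathbb K$ and $\mathcal E_{-1}$.

Symmetric powers over $\mathcal O$ are denoted by $\bigodot^n\mathcal E$. They are direct summands of the tensor powers over $\mathcal O$, so they are projective when $\mathcal E$ is. A linear map $a$ from $S(\mathcal E)$ to an $\mathcal O$-module is *$\mathcal O$-multilinear* if $a(1)=0$ and
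$$a(u\cdot fy)=f\,a(uy)\qquad\text{for all } u\in S(\mathcal E),\ y\in\mathcal E,\ f\in\mathcal O.$$
Such a map is the same as an $\mathcal O$-linear map on $\bigodot^{\ge1}\mathcal E$.

The coproduct of $S(\mathcal E)$ is the algebra morphism with $\Delta y=y\otimes1+1\otimes y$ for $y\in\mathcal E$. We write $\Delta u=u_{(1)}\otimes u_{(2)}$, with summation understood. We recall three standard facts, see [M, Chapter 11].

* Each linear map $\phi\colon S(\mathcal E')\to\mathcal E$ of degree $0$ with $\phi(1)=0$ equals $\mathrm{pr}\,\Phi$ for a unique coalgebra morphism $\Phi\colon S(\mathcal E')\to S(\mathcal E)$. It is given by $\Phi(1)=1$ and
$$\Phi(uy)=\Phi(u_{(1)})\cdot\phi(u_{(2)}y).\tag{1}$$
* A *$\Phi$-coderivation* is a homogeneous linear map $T$ with $\Delta T=(T\otimes\Phi+\Phi\otimes T)\Delta$. It is determined by $R=\mathrm{pr}\,T$ through
$$T(v)=R(v_{(1)})\cdot\Phi(v_{(2)}).\tag{2}$$
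* Each linear map $\ell\colon S(\mathcal E)\to\mathcal E$ of degree $+1$ equals $\mathrm{pr}\,Q$ for a unique coderivation $Q$ (the case $\Phi=\mathrm{id}$). It is given by $Q(1)=0$ and
$$Q(uy)=Q(u)\cdot y+(-1)^{|u_{(1)}|}\,u_{(1)}\cdot\ell(u_{(2)}y).\tag{3}$$

If $Q$ and $Q'$ are coderivations of degree $+1$, then $Q^2$ is a coderivation and $Q\Phi-\Phi Q'$ is a $\Phi$-coderivation. Since every factor of a monomial has positive weight, (1) and (3) give the following.

> **(W)** If $v$ has weight $w$, then $Qv$ has weight $w-1$. Moreover, $Qv-\ell v$ depends only on $\ell$ in weights $<w$, and $\Phi v-\phi v$ depends only on $\phi$ in weights $<w$.

We also allow coefficients in a commutative differential graded $\mathbb K$-algebra $(\Omega,d_\Omega)$. Only $\mathbb K$ and the polynomial forms $\mathbb K[t,dt]$ will be needed. All operations extend $\Omega$-linearly, with the Koszul sign rule, to $\Omega\otimes S(\mathcal E)$, which is the symmetric coalgebra of $\Omega\otimes\mathcal E$ over $\Omega$. The facts above hold unchanged for maps $S(\mathcal E')\to\Omega\otimes S(\mathcal E)$. We set
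$$D=d_\Omega+Q.$$
Then $D^2=Q^2$, and $D\Phi-\Phi Q'$ is a $\Phi$-coderivation.

### 1.2 Lie-Rinehart algebras and Lie ∞-algebroids

A *Lie-Rinehart algebra* is an $\mathcal O$-module $\mathcal A$ with a $\mathbb K$-bilinear Lie bracket and an $\mathcal O$-linear Lie algebra morphism $\rho_{\mathcal A}\colon\mathcal A\to\mathrm{Der}(\mathcal O)$, such that $[a,fb]=f[a,b]+\rho_{\mathcal A}(a)[f]\,b$. Morphisms are the $\mathcal O$-linear maps that preserve brackets and anchors.

**Definition 1.1.** A *Lie ∞-algebroid* is a projective graded module $\mathcal E=\bigoplus_{i\geq1}\mathcal E_{-i}$ with a linear map $\ell\colon S(\mathcal E)\to\mathcal E$ of degree $+1$ and an $\mathcal O$-linear map $\rho\colon\mathcal E_{-1}\to\mathrm{Der}(\mathcal O)$. We put $d=\ell|_{\mathcal E}$, extend $\rho$ by zero to the other weights of $S(\mathcal E)$, and require
$$\ell(u\cdot fy)=f\,\ell(uy)+\rho(u)[f]\,y\qquad(u\in S(\mathcal E),\ y\in\mathcal E,\ f\in\mathcal O),\tag{4}$$
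$$\rho\, d=0,\qquad\rho\,\ell(xy)=[\rho x,\rho y]\qquad(x,y\in\mathcal E_{-1}),\tag{5}$$
$$Q^2=0.\tag{6}$$

The $n$-ary bracket is the restriction of $\ell$ to $S^n_{\mathbb K}(\mathcal E)$. Condition (4) says that the binary bracket obeys the Leibniz rule and that the others are $\mathcal O$-multilinear. Condition (6) expresses the higher Jacobi identities.

**Definition 1.2.** A Lie ∞-algebroid $\mathcal E$ *terminates in* $\mathcal A$ if it is given an $\mathcal O$-linear map $\pi\colon\mathcal E_{-1}\to\mathcal A$, the *hook*, with
$$\rho=\rho_{\mathcal A}\,\pi,\qquad\pi\, d=0,\qquad\pi\,\ell(xy)=[\pi x,\pi y]\qquad(x,y\in\mathcal E_{-1}).\tag{7}$$
It is *universal for* $\mathcal A$ if, in addition, $\cdots\to\mathcal E_{-2}\to\mathcal E_{-1}\to\mathcal A\to0$ is exact.

The universal ones are the "acyclic Lie ∞-algebroids that cover $\mathcal A$" of [L]. Note that (7) implies (5).

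Place $\mathcal A$ in degree $-1$. Its bracket defines a coderivation $Q_{\mathcal A}$ of $S(\mathcal A)$, and $Q_{\mathcal A}^2=0$ by the Jacobi identity. Extend $\pi$ by zero to $S(\mathcal E)$, and let $\Pi\colon S(\mathcal E)\to S(\mathcal A)$ be the associated coalgebra morphism. The last two identities of (7) say that $\mathrm{pr}\,(Q_{\mathcal A}\Pi-\Pi Q)=0$. By (2), and whether or not (6) holds, they amount to
$$\Pi\, Q=Q_{\mathcal A}\,\Pi.\tag{8}$$

### 1.3 Morphisms and homotopies

**Definition 1.3.** A *morphism* $\mathcal E'\to\mathcal E$ is a coalgebra morphism $\Phi\colon S(\mathcal E')\to S(\mathcal E)$ such that $Q\Phi=\Phi Q'$, the map $\phi=\mathrm{pr}\,\Phi$ is $\mathcal O$-multilinear, and $\rho\phi=\rho'$. When both algebroids terminate in $\mathcal A$, the morphism is *over* $\mathcal A$ if $\pi\phi=\pi'$.

**Definition 1.4.** A *polynomial homotopy* from $\Phi_0$ to $\Phi_1$ consists of morphisms $J_t$ and of $J_t$-coderivations $H_t$ of degree $-1$, with $\mathrm{pr}\,H_t$ $\mathcal O$-multilinear, such that $J_t(v)$ and $H_t(v)$ are polynomial in $t$ for every $v$, and
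$$J_0=\Phi_0,\qquad J_1=\Phi_1,\qquad\frac{dJ_t}{dt}=Q\,H_t+H_t\,Q'.\tag{9}$$

Homotopies are defined by the same equations in [L, Section 2.3.2], where $H_t$ may be piecewise rational, and $J_t$ continuous and piecewise rational. A polynomial homotopy is therefore a homotopy in that sense.

## 2. Main results

### Existence

**Theorem 2.1.** *Let $\mathcal A$ be a Lie-Rinehart algebra, and let*
$$\cdots\xrightarrow{\ d\ }\mathcal E_{-2}\xrightarrow{\ d\ }\mathcal E_{-1}\xrightarrow{\ \pi\ }\mathcal A\longrightarrow0$$
*be a resolution by projective $\mathcal O$-modules. Then $\mathcal E$ has a Lie ∞-algebroid structure with unary bracket $d$ and hook $\pi$.*

### Universality and its consequences

**Theorem 2.2.** *Let $\mathcal E$ be universal for $\mathcal A$, and let $\mathcal E'$ be any Lie ∞-algebroid terminating in $\mathcal A$.*

1. *There is a morphism $\mathcal E'\to\mathcal E$ over $\mathcal A$.*
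2. *Any two such morphisms are joined by a polynomial homotopy through morphisms over $\mathcal A$.*

**Corollary 2.3.** *Two universal Lie ∞-algebroids of $\mathcal A$ are related by a homotopy equivalence over $\mathcal A$, which is unique up to homotopy.*

*Proof.* Item 1 gives morphisms in both directions. By item 2, they are unique up to homotopy and their composites are homotopic to the identities. ∎

### The categorical statement

A Lie ∞-algebroid is *acyclic* if $(\mathcal E,d)$ has no cohomology in degrees $\le-2$. For any $\mathcal E$, conditions (4), (5) and the weight $3$ part of (6) make $B(\mathcal E)=\mathcal E_{-1}/d\mathcal E_{-2}$ a Lie-Rinehart algebra. The weight $2$ part of $Q\Phi=\Phi Q'$ makes $B$ a functor.

**Corollary 2.4.** *The functor $B$ induces an equivalence from the category of acyclic Lie ∞-algebroids and homotopy classes of morphisms to the category of Lie-Rinehart algebras over $\mathcal O$. This holds for either notion of homotopy.*

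*Proof.* For $x\in\mathcal E'_{-1}$, equation (9) reads $\frac{d}{dt}J_t(x)=d(H_tx)$, where $H_tx\in\mathcal E_{-2}$ by (2). So homotopic morphisms have the same image under $B$.

Let $\mathcal E$ be acyclic, hence universal for $B(\mathcal E)$. A morphism $g\colon B(\mathcal E')\to B(\mathcal E)$ defines a hook $\mathcal E'_{-1}\to B(\mathcal E)$, and $B(\Phi)=g$ means that $\Phi$ is over $B(\mathcal E)$. By Theorem 2.2, these $\Phi$ form exactly one homotopy class. Thus homotopy is an equivalence relation compatible with composition, and the induced functor is fully faithful. It is essentially surjective by Theorem 2.1, since every module has a free resolution. ∎

## 3. Proofs of the main results

We have to solve the equations $Q^2=0$ and $D\Phi-\Phi Q'=0$. By (2), it suffices to make their projections vanish. We call these projections the *defects*:
$$\mathrm{pr}\,Q^2=\ell\, Q,\qquad\qquad\mathrm{pr}\,(D\Phi-\Phi Q')=d_\Omega\phi+\ell\,\Phi-\phi\, Q'.$$

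### 3.1 The induction on the weight

**Lemma 3.1.** *Let $P=\bigoplus_{w\ge1}P_{-w}$ be a projective graded $\mathcal O$-module, and let $(M,D)$ be an exact complex of $\mathcal O$-modules. Let*
$$R\colon\mathrm{Hom}^k_{\mathcal O}(P,M)\longrightarrow\mathrm{Hom}^{k+1}_{\mathcal O}(P,M)$$
*be a map, not necessarily linear, such that for all $\tau$ and $w$:*

*(i) in weight $w$, the map $R(\tau)-D\tau$ depends only on $\tau$ in weights $<w$;*

*(ii) if $R(\tau)=0$ in weights $<w$, then $D\,R(\tau)=0$ in weight $w$.*

*Then $R(\tau)=0$ for some $\tau$.*

*Proof.* Start with $\tau=0$ and $w=1$. Suppose that $R(\tau)=0$ in weights $<w$. By (ii), $R(\tau)$ maps $P_{-w}$ into $\ker D=\operatorname{im}D$. Since $P_{-w}$ is projective, $R(\tau)|_{P_{-w}}=-D\sigma$ for some $\mathcal O$-linear $\sigma\colon P_{-w}\to M$ of degree $k$. Extend $\sigma$ by zero. By (i), $R(\tau+\sigma)=0$ in weights $\le w$.

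Step $w$ changes $\tau$ only in weight $w$, so these steps define a map $\tau$ on all of $P$. By (i), it satisfies $R(\tau)=0$. ∎

Condition (i) will follow from (W), and condition (ii) from the next lemma.

**Lemma 3.2.** *Let $T$ be a $\Phi$-coderivation with $DT=\pm TQ'$. If $R=\mathrm{pr}\,T$ vanishes in weights $<w$, then $DR=0$ in weight $w$.*

*Proof.* By (2), $T=0$ in weights $<w$ and $T=R$ in weight $w$. If $v$ has weight $w$, then $Q'v$ has weight $w-1$, so $DRv=DTv=\pm TQ'v=0$. ∎

### 3.2 The defects are $\mathcal O$-multilinear

**Lemma 3.3.**

*(a) If $(\ell,\rho)$ satisfies (4) and (5), then $\ell Q$ is $\mathcal O$-multilinear.*

*(b) Suppose that $(\ell,\rho)$ and $(\ell',\rho')$ satisfy (4). Let $\phi\colon S(\mathcal E')\to\Omega\otimes\mathcal E$ be $\mathcal O$-multilinear of degree $0$, with $\rho\phi=1\otimes\rho'$. Then $\ell\Phi-\phi Q'$ is $\mathcal O$-multilinear.*

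*Proof.* By (3) and (4),
$$Q(u\cdot fy)=Q(u)\cdot fy+(-1)^{|u_{(1)}|}\,u_{(1)}\cdot\Big(f\,\ell(u_{(2)}y)+\rho(u_{(2)})[f]\,y\Big).\tag{10}$$
The coproduct is graded cocommutative, and $\rho$ vanishes outside degree $-1$. Hence, for any linear map $a$ from $S(\mathcal E)$ to an $\mathcal O$-module,
$$(-1)^{|u_{(1)}|}\,\rho(u_{(2)})[f]\;a(u_{(1)}y)=\rho(u_{(1)})[f]\;a(u_{(2)}y).\tag{11}$$

(a) Apply $\ell$ to (10) and use (4). Since $(-1)^{|v|}\rho(v)=-\rho(v)$ for every homogeneous $v$, we get
$$\begin{aligned}\ell Q(u\cdot fy)-f\,\ell Q(uy)={}&-\rho(u_{(1)})[f]\,\ell(u_{(2)}y)+(-1)^{|u_{(1)}|}\rho(u_{(2)})[f]\,\ell(u_{(1)}y)\\&+\Big(\rho(Qu)-\rho(u_{(1)})\circ\rho(u_{(2)})\Big)[f]\;y.\end{aligned}$$
The first line on the right vanishes by (11). The operator in the second line is zero unless $u$ has weight $2$. For $u\in\mathcal E_{-2}$ it equals $\rho(du)$. For $u=xx'$ with $x,x'\in\mathcal E_{-1}$ it equals $\rho\,\ell(xx')-[\rho x,\rho x']$. Both vanish by (5).

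(b) Identity (4) remains true on $\Omega\otimes S(\mathcal E)$, where $\ell$ and $\rho$ are both extended as odd maps. Together with (1) and $\rho\Phi=\rho\phi=1\otimes\rho'$, it gives
$$\ell\Phi(u\cdot fy)=\ell\big(\Phi(u_{(1)})\cdot f\phi(u_{(2)}y)\big)=f\,\ell\Phi(uy)+\rho'(u_{(1)})[f]\;\phi(u_{(2)}y).$$
Identities (10) and (11) for $\mathcal E'$ give
$$\phi Q'(u\cdot fy)=f\,\phi Q'(uy)+\rho'(u_{(1)})[f]\;\phi(u_{(2)}y).$$
The anchor terms cancel in the difference. ∎

### 3.3 Proof of existence

From now on, $\mathcal N$ is the kernel of $\pi\colon\mathcal E\to\mathcal A$, that is, the complex
$$\cdots\to\mathcal E_{-3}\to\mathcal E_{-2}\to\ker(\pi|_{\mathcal E_{-1}})\to0.$$
It is exact in every degree, because $\mathcal E$ is a resolution of $\mathcal A$.

*Proof of Theorem 2.1.* Set $\rho=\rho_{\mathcal A}\pi$.

**Step 1: all axioms except the Jacobi identities.** Choose a dual basis of each projective module $\mathcal E_{-i}$. This gives elements $e_j$ and $\mathcal O$-linear forms $\xi^j$ such that every $y\in\mathcal E$ is the finite sum $\sum_j\xi^j(y)e_j$. For $x,y\in\mathcal E$, put
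$$\nabla_xy=\sum_j\rho(x)[\xi^j(y)]\,e_j,\qquad\lambda(xy)=\nabla_xy+(-1)^{|x||y|}\nabla_yx.$$
Then $\lambda$ is graded symmetric of degree $+1$, and $\lambda(x\cdot fy)=f\lambda(xy)+\rho(x)[f]\,y$.

The bracket of $\mathcal A$ obeys the same Leibniz rule, so $[\pi x,\pi y]-\pi\lambda(xy)$ defines an $\mathcal O$-linear map $\bigodot^2\mathcal E_{-1}\to\mathcal A$. By projectivity, it lifts to an $\mathcal O$-linear map $b\colon\bigodot^2\mathcal E_{-1}\to\mathcal E_{-1}$. Extend $d$, $\lambda$ and $b$ by zero to $S(\mathcal E)$. Their sum $\ell^0=d+\lambda+b$ satisfies (4) and (7).

**Step 2: the Jacobi identities.** Let $P=\bigodot^{\ge2}\mathcal E$. For each $\tau\in\mathrm{Hom}^1_{\mathcal O}(P,\mathcal N)$, the map $\ell=\ell^0+\tau$ restricts to $d$ on $\mathcal E$ and satisfies (4) and (7), hence also (5) and (8). Set $R(\tau)=\ell Q$.

This map is $\mathcal O$-multilinear by Lemma 3.3(a), and it vanishes on $\mathcal E$ because $d^2=0$. It takes values in $\mathcal N$ because $\Pi Q^2=Q_{\mathcal A}^2\Pi=0$. Thus $R(\tau)\in\mathrm{Hom}^2_{\mathcal O}(P,\mathcal N)$.

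We apply Lemma 3.1 with $(M,D)=(\mathcal N,d)$. Condition (i) follows from (W) and
$$R(\tau)(v)=d\tau(v)+d\ell^0(v)+\ell(Qv-\ell v).$$
Condition (ii) is Lemma 3.2 for $\Omega=\mathbb K$, $\Phi=\mathrm{id}$ and $T=Q^2$, which commutes with $Q$. We obtain $\tau$ with $\ell Q=0$, that is, $Q^2=0$. ∎

### 3.4 Proof of universality

Let $\mathcal E$ and $\mathcal E'$ be as in Theorem 2.2. An *$\Omega$-lift* is an $\mathcal O$-multilinear map $\phi\colon S(\mathcal E')\to\Omega\otimes\mathcal E$ of degree $0$ with $\pi\phi=1\otimes\pi'$. Such a map satisfies $\rho\phi=1\otimes\rho'$. Morphisms over $\mathcal A$ therefore correspond to the $\mathbb K$-lifts with zero defect.

**Proposition 3.4.** *Let $I\subset\Omega$ be a differential graded ideal, and let $\psi$ be an $\Omega$-lift whose defect takes values in $I\otimes\mathcal E$. Then there is an $\Omega$-lift $\phi$, congruent to $\psi$ modulo $I\otimes\mathcal E$, with $D\Phi=\Phi Q'$.*

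*Proof.* Let $P=\bigodot^{\ge1}\mathcal E'$, and let $M=I\otimes\mathcal N$ with the differential $D=d_\Omega+d$. The complex $M$ is exact, since $\mathcal N$ is exact and the tensor product is taken over a field.

For each $\tau\in\mathrm{Hom}^0_{\mathcal O}(P,M)$, the map $\phi=\psi+\tau$ is an $\Omega$-lift. Put $T=D\Phi-\Phi Q'$ and $R(\tau)=\mathrm{pr}\,T$. This defect has three properties.

* It is $\mathcal O$-multilinear, by Lemma 3.3(b) and because $d_\Omega$ is $\mathcal O$-linear.
* It takes values in $I\otimes\mathcal E$, since modulo $I$ it equals the defect of $\psi$.
* It is killed by $\pi$. Indeed, the coalgebra morphisms $\Pi\Phi$ and $1\otimes\Pi'$ have the same projection, so they are equal. Then (8) gives $\Pi T=1\otimes(Q_{\mathcal A}\Pi'-\Pi'Q')=0$.

Thus $R(\tau)\in\mathrm{Hom}^1_{\mathcal O}(P,M)$. Condition (i) of Lemma 3.1 follows from (W) and
$$R(\tau)(v)=D\tau(v)+D\psi(v)+\ell(\Phi v-\phi v)-\phi(Q'v).$$
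Condition (ii) is Lemma 3.2, since $DT=-D\Phi Q'=-TQ'$. We obtain $\tau$ with $R(\tau)=0$, that is, $T=0$. ∎

*Proof of Theorem 2.2.*

**Item 1.** Since $\mathcal E'_{-1}$ is projective and $\pi$ is onto, $\pi'$ lifts to an $\mathcal O$-linear map $\psi\colon\mathcal E'_{-1}\to\mathcal E_{-1}$. Extend $\psi$ by zero to $S(\mathcal E')$, and apply Proposition 3.4 with $I=\Omega=\mathbb K$.

**Item 2.** Let $\Phi_0,\Phi_1$ be morphisms over $\mathcal A$, with projections $\phi_0,\phi_1$. Take $\Omega=\mathbb K[t]\oplus\mathbb K[t]\,dt$ with the de Rham differential. Let $I$ be the common kernel of the two evaluations $\Omega\to\mathbb K$ at $t=0$ and $t=1$, both of which send $dt$ to $0$. The map
$$\psi=(1-t)\,\phi_0+t\,\phi_1$$
is an $\Omega$-lift. The evaluations are morphisms of differential graded algebras, so they send the defect of $\psi$ to the defects of $\phi_0$ and $\phi_1$, which are zero. Hence the defect of $\psi$ takes values in $I\otimes\mathcal E$.

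Proposition 3.4 now gives a coalgebra morphism $\Phi\colon S(\mathcal E')\to\Omega\otimes S(\mathcal E)$ with $D\Phi=\Phi Q'$, whose evaluations are $\Phi_0$ and $\Phi_1$. Write
$$\Phi=J_t+dt\,H_t.$$
Compatibility with the coproducts says that $J_t$ is a coalgebra morphism and that $H_t$ is a $J_t$-coderivation of degree $-1$. Since $\phi$ is an $\Omega$-lift, $\mathrm{pr}\,J_t$ and $\mathrm{pr}\,H_t$ are $\mathcal O$-multilinear, and $\pi\,\mathrm{pr}\,J_t=\pi'$. Finally,
$$0=D\Phi-\Phi Q'=\big(QJ_t-J_tQ'\big)+dt\,\Big(\frac{dJ_t}{dt}-QH_t-H_tQ'\Big).$$
So each $J_t$ is a morphism over $\mathcal A$, and (9) holds. ∎

**Remark 3.5.** The proof of Theorem 2.1 also extends given brackets. Let $\mathcal E'\subset\mathcal E$ be a subcomplex that is a direct summand as a graded module, and suppose that it carries a Lie ∞-algebroid structure $\ell'$ with hook $\pi|_{\mathcal E'}$. Then $\ell'-\ell^0$ is an $\mathcal O$-linear map $\bigodot^{\ge2}\mathcal E'\to\mathcal N$. Extend it by zero on a complement in $\bigodot^{\ge2}\mathcal E$ and add it to $\ell^0$. Step 2 now applies to $P=\bigodot^{\ge2}\mathcal E\big/\bigodot^{\ge2}\mathcal E'$, because the defect vanishes on $S(\mathcal E')$. It yields a structure on $\mathcal E$ extending $\ell'$.

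The case $\mathcal E'=\mathcal E_{-1}$ is [L, Proposition 4.2.3]. One also recovers [L, Proposition 4.2.6], since any $\mathcal E'$ terminating in $\mathcal A$ can be completed to a resolution by adding free generators degree by degree.

> **Conclusion.** The brackets, the morphisms and the homotopies are three applications of Lemma 3.1, to the exact complexes $\mathcal N$, $\mathcal N$ and $I\otimes\mathcal N$. They give the equivalence between Lie-Rinehart algebras and acyclic Lie ∞-algebroids, with no restriction on ranks or lengths and with polynomial homotopies.
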